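\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\Ent{\operatorname{Ent}}
\def\ee{{\mathbf e}}
\def\ff{{\mathbf f}}

\begin{document}

\title[Fault lines and cohomology]{Fault lines and the cohomology of rectangular substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study substitution tilings by rectangles that lack finite local complexity. Along a line governed by two primitive substitutions, we show that the offsets between tiles are either finite in number or dense. We then extend the cohomology theorem of Frank and Sadun to tilings whose rows follow different substitutions, and to tilings with fault lines in two directions. For the Frank--Robinson tiling, the groups $H^1$, $H^2$ and $H^3$ have ranks $0$, $13$ and $32$.
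\end{abstract}

\maketitle

\section{Introduction}

Most of what is known about the topology of tiling spaces depends on \emph{finite local complexity} (FLC), the condition that there are finitely many two-tile patches. A substitution whose stretching factor is not a Pisot number can easily violate it. Two neighboring supertiles subdivide their common edge by different rules, and the offsets between the tiles on its two sides may take infinitely many values. In the limit we get a \emph{fault line}, along which one half of a tiling can be sheared against the other. The fault line is \emph{regular} if all small shears are possible.

In this paper the tiles are rectangles. We prove that fault lines governed by primitive substitutions are always regular, and we use this to compute the \v Cech cohomology of two large families of tiling spaces.

\subsection{Past work}

Kenyon \cite{Kenyon} showed that fault lines are essentially the only way for a planar tiling with finitely many prototiles to lose FLC. Danzer \cite{Danzer} and Frank and Robinson \cite{FR} produced infinitely many offsets by following their growth under a Galois conjugate of the stretching factor.

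The cohomology of such spaces was first computed by Frank and Sadun \cite{FS}. Their tilings are made of rows. All rows come from one 1-dimensional tiling space, with first cohomology $\mu$, and they are stacked by a vertical substitution with first cohomology $\nu$. It is assumed that each boundary between infinite-order supertiles either is a regular fault line or has mutually locally derivable sides. With $n$ fault lines, Theorems 1 and 2 of \cite{FS} give
\[
H^1=\nu,\qquad H^2=\mu\otimes(\nu\oplus\Z^{n-1}),\qquad H^3=(\mu\otimes\mu)^n .
\]
Regularity is established there for alphabets of two letters. The first four open problems of \cite{FS} ask whether irregular fault lines exist, what kinds of boundary can occur, what happens when the rows follow different substitutions, and what happens when there are both horizontal and vertical fault lines.

Later work on tilings without FLC has dealt mainly with their dynamics \cite{Frank, FS2, LS}. The closest topological result is due to Clark and Sadun \cite{CS}. They consider a version of the Frank--Robinson tiling made of unit squares, which has FLC, and show that it admits all integer shears in both directions and has $H^1=\Z^2$. To our knowledge the four problems have remained open.

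\subsection{The tiling spaces}

A \emph{rectangular substitution} $\Sigma$ acts on finitely many labeled rectangles with horizontal and vertical sides. It stretches each one by a factor $\lambda>1$ horizontally and $\kappa>1$ vertically, and cuts the result into translates of the prototiles. Its matrix $M$ is assumed to be primitive. As in \cite{FS}, two tilings are close if, on a large ball, each tile of one is a small translate of a tile of the other.

The tilings whose finite patches are limits of patches of supertiles form a compact space. We write $X_\Sigma$ for the inverse limit of this space under $\Sigma$. A point of $X_\Sigma$ is thus a tiling together with a grouping into $n$-supertiles for every $n$. If $\Sigma$ is injective on tilings (\emph{recognizable}), as it is in the two examples we compute, then $X_\Sigma$ is the usual tiling space. We use the same convention for 1-dimensional substitutions. Passing to a power of $\Sigma$ does not change $X_\Sigma$.

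A word is \emph{legal} for a 1-dimensional substitution $\sigma$ if it occurs in some $\sigma^n(a)$. A two-letter word $ab$ is \emph{eventually legal} if, for large $n$, the last letter of $\sigma^n(a)$ followed by the first letter of $\sigma^n(b)$ is legal. All cohomology is \v Cech cohomology with integer coefficients.

\subsection{Outline of paper}

Section \ref{fault} treats a single line. Section \ref{windows} sets up our approximants, which are adapted from those of Barge, Diamond, Hunton and Sadun \cite{BD, BDHS}. Sections \ref{rows}--\ref{example} contain the cohomology computations. The results are these.
\begin{itemize}
\item For any two primitive substitutions with the same stretching factor, the offsets along a line are finite in number or dense (Theorem \ref{dichotomy}). There is no restriction on the alphabets or on the stretching factor, which may be a Salem number.
\item We compute the cohomology of tilings made of rows, allowing the rows to follow different substitutions and making no assumption about local derivability (Theorem \ref{rowthm}). The main hypothesis is that certain two-letter words are eventually legal. It always holds in the setting of \cite{FS}.
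\item Under similar hypotheses we treat fault lines in two directions (Theorem \ref{twothm}). Here $H^1$ is finitely generated, and $H^3$ is the group predicted in \cite{FS} up to a finitely generated subgroup.
\item For the Frank--Robinson tiling we find that $H^1=0$, compute $H^3$, and compute $H^2$ up to extensions (Theorem \ref{FRthm}). A variant shows that fault lines in two directions do not force $H^1$ to vanish.
\end{itemize}
Section \ref{open} lists what remains open.

\section{Offsets along a fault line}\label{fault}

Let $\sigma$ and $\sigma'$ be primitive substitutions, possibly on different alphabets, with the same stretching factor $\lambda>1$. Give each letter $a$ a length $\ell_a$ such that substitution multiplies lengths by $\lambda$. We picture $\sigma$ acting above a line and $\sigma'$ below it.

An \emph{overlap} $\omega=(a,b,x)$ consists of an upper tile $a$ with left endpoint $0$ and a lower tile $b$ with left endpoint $x$, where $-\ell_b<x<\ell_a$. We call $x$ the \emph{offset}, and write $|\omega|$ for the length of the interval shared by the two tiles. The space of all overlaps is a finite union of open intervals. Substitution breaks $\omega$ into \emph{children} with offsets $\lambda x+d$, where $d$ ranges over a finite set of integer combinations of tile lengths.

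\begin{thm}\label{dichotomy}
Let $w$ and $w'$ be words of equal total length, placed one above the other. The overlaps that occur between $\sigma^n(w)$ and $\sigma'^n(w')$, for $n\ge0$, form either a finite set or a dense subset of the space of all overlaps.
\end{thm}

The proof shows that the offsets along a typical line carry positive entropy, and then converts that entropy into a shear. The conversion follows a familiar pattern in measure rigidity \cite{KS}. We also borrow Garsia's use of algebraic separation \cite{Garsia}, and the randomly shifted grids used in \cite{Varju}. The functions $G_a$ below are modeled on the finitely additive measures of \cite{BS}.

\begin{proof}
Suppose that the set is infinite, and let $O$ be its closure. Children of overlaps in $O$ are again in $O$. We write $c$ and $C$ for positive constants and $\Ent$ for Shannon entropy.

The lengths in each alphabet are proportional to elements of $\Q(\lambda)$. Since $w$ and $w'$ have equal length, we can rescale so that all lengths lie in the ring of integers $\mathcal O$ of $\Q(\lambda)$. Let $g$ be the degree of $\lambda$. For $y\in\mathcal O$, let $\|y\|$ be the largest modulus of $y$ under the $g-1$ embeddings of $\Q(\lambda)$ in $\C$ other than the inclusion. If $g=1$ or $\|\lambda\|<1$, then the rule $x\mapsto\lambda x+d$ keeps all conjugates of the offsets bounded, and only finitely many offsets occur. So one of these embeddings $\iota$ sends $\lambda$ to a number $\theta$ with $|\theta|=\|\lambda\|\ge1$. Note that $\theta$ is neither $1$ nor $\lambda$. Since field norms are integers,
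\begin{equation}\label{liouville}
|y|\ge\|y\|^{1-g}\qquad\hbox{for all nonzero } y\in\mathcal O .
\end{equation}

\smallskip\noindent\emph{Step 1. There are many offsets.}
The offsets that occur are bounded elements of $\mathcal O$, so $\|x\|$ is unbounded on them. For each tile of $\sigma^n(w)$ select its longest overlap, which has length at least some fixed $\eta>0$. Measured by $\|\cdot\|$, the selected offsets start near $0$ and change by bounded steps from left to right, and every offset is within a bounded distance of a selected one. So for large $R$ there are at least $cR$ distinct selected offsets with $\|x\|\le R$. By (\ref{liouville}) they are at least $(2R)^{1-g}$ apart. Hence there is an $\epsilon>0$ such that, for every large $q$, the set $O$ contains a list of at least $\lambda^{\epsilon q}$ overlaps of length at least $\eta$ whose offsets are at least $\lambda^{-q}$ apart.

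\smallskip\noindent\emph{Step 2. An invariant measure.}
Let $\Omega=X_\sigma\times X_{\sigma'}$. A point of either factor has tiles of every level $k\in\Z$, of lengths $\lambda^k\ell_a$. Let $\phi_t$ translate both factors, let $\psi_t$ translate only the second, and let $S$ be the substitution homeomorphism. Conjugation by $S$ speeds up both flows by the factor $\lambda$. Let $E\subset\Omega$ be the set of pairs all of whose overlaps, at all levels, lie in $O$ after rescaling. It is closed and invariant under $\phi_t$ and $S^{\pm1}$.

Let $\omega_k$ be the rescaled level-$k$ overlap at the origin, with offset $x_k$. Let $\omega^{(q)}$ be $\omega_0$ with its offset rounded to a multiple of $\lambda^{-q}$. Let $e_k$ record the type of the upper level-$(k+1)$ tile at the origin, and which of its level-$k$ tiles contains the origin. Define $f_k$ in the same way for the lower tiling. Put $\ee_q=(e_{-1},\dots,e_{-q})$ and $\ff_q=(f_{-1},\dots,f_{-q})$.

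Consider a probability measure on $\Omega$ and a $\sigma$-algebra $\mathcal A$ such that, given $\omega_0$ and $\mathcal A$, the origin is uniformly distributed in the overlap. Then
\begin{equation}\label{entropy}
\begin{split}
\Ent(\ee_q\mid\mathcal A)&=q\log\lambda+O(1),\\
\Ent(\ff_q\mid\ee_q,\mathcal A)&=\Ent(\omega^{(q)}\mid\mathcal A)+O(1),
\end{split}
\end{equation}
with errors bounded in terms of $\E\,\big|\log|\omega_0|\big|$. Indeed, $\ee_q$ takes at most $C\lambda^q$ values, each with conditional probability at most $C\lambda^{-q}/|\omega_0|$. This gives the first line, and gives it also when we condition further on $\omega^{(q)}$. The second line follows from the chain rule because, given $\ee_q$, each of $\ff_q$ and $\omega^{(q)}$ determines the other up to boundedly many choices.

Extend each overlap in the list from Step 1 to a point of $\Omega$. Let $\tau_q$ be the measure obtained by choosing one of them uniformly and placing the origin uniformly in the overlap. By (\ref{entropy}), the $\tau_q$-entropy of $(\ee_q,\ff_q)$ is at least $(1+\epsilon)q\log\lambda-C$. Let $m$ be a weak limit point of the measures $\frac1q\sum_{k<q}S^k_*\tau_q$. Then $m$ is $S$-invariant. The measure $S^k_*\tau_q$ is spread uniformly along $\phi$-segments of length at least $\eta\lambda^k$, on which all overlaps of level at most $k$ lie in $O$. So $m$ is also $\phi$-invariant, and $m(E)=1$.

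By $\phi$-invariance, the discontinuities of $e_k$ and $f_k$ are $m$-null. Misiurewicz's argument (see the proof of \cite[Theorem 8.6]{Walters}) therefore shows that the $m$-entropy of $(\ee_q,\ff_q)$ is at least $(1+\epsilon)q\log\lambda$ for every $q$.

From now on all probabilities refer to $m$. Let $\F_k$ be the $\sigma$-algebra that records a point of $\Omega$ up to moving the origin within its level-$k$ overlap. Then $\F_k\supset\F_{k+1}\supset\I$, where $\I$ consists of the $\phi$-invariant sets. By $\phi$-invariance, the origin is uniform in that overlap given $\F_k$, and $m(|\omega_0|<t)\le Ct$. So (\ref{entropy}) applies to $m$, and gives $\Ent(\omega^{(q)})\ge\epsilon q\log\lambda-C$. A distribution on a countable set would have $\Ent(\omega^{(q)})=o(q)$. We conclude that \emph{the distribution of $\omega_0$ is not carried by a countable set}.

\smallskip\noindent\emph{Step 3. A martingale.}
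Choose complex numbers $u_a$ such that
\begin{equation}\label{usystem}
\theta u_a=\sum_{t\in\sigma(a)}\frac{\ell_t}{\lambda\ell_a}\,\bigl(\iota(p_t)+u_t\bigr).
\end{equation}
The sum is over the tiles $t$ of $\sigma(a)$, and $p_t$ is the position of the left endpoint of $t$. There is a unique solution, since $\theta$ is not an eigenvalue of a primitive stochastic matrix.

For $k\le0$, let $F_a^k$ be the step function on $[0,\ell_a]$ that equals $\iota(p)+\theta^ku_t$ on the level-$k$ subtile of type $t$ with left endpoint $p$. By (\ref{usystem}), $F^k_a$ is the average of $F_a^{k-1}$ over each level-$k$ tile. Also $|F_a^{k-1}-F_a^k|\le C$. So the integral of this difference over an interval $I$ is at most $C\min(|I|,\lambda^k)$ in modulus. It follows that
\[
G_a(y)=\lim_{k\to-\infty}\int_0^yF_a^k
\]
exists and is continuous, and that the slope of its chord over $I$ is at most $C(1+|\log|I||)$ in modulus. Define $u'_b$, $F_b'^k$ and $G'_b$ in the same way from $\sigma'$. For $\omega=(a,b,x)$, put $G_\omega(y)=G_a(y)-G'_b(y-x)$ on the shared interval, and let $U(\omega)$ be the slope of its chord over that whole interval. Call $\omega$ \emph{flat} if $G_\omega$ is affine.

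We claim that only countably many overlaps are flat. If not, there are flat overlaps $(a,b,x)$ and $(a,b,x+\delta_n)$ with $0\ne\delta_n\to0$. On a fixed interval $I$, the second distributional derivative of $G'_b$ is then invariant under arbitrarily small translations. So $G'_b$ is a polynomial of degree at most two on $I$. Its chord slopes over two subtiles of the same type and level, a distance $r$ apart, therefore differ by $\alpha r$ for some constant $\alpha$. By construction they differ by $\iota(r)$. By primitivity, $I$ contains such pairs with distances $r$ and $r/\lambda$ for some $r\neq0$. This forces $\theta=\lambda$, a contradiction.

For $j\le n$ define
\[
N_{j,n}=\theta^jU(\omega_j)-\theta^nU(\omega_n)-\iota(\lambda^jx_j-\lambda^nx_n).
\]
The argument of $\iota$ lies in $\Q(\lambda)$ even if the offsets do not. The number $N_{j,n}$ is $\theta^n$ times the difference between the chord slope of $G_{\omega_n}$ over the level-$j$ overlap at the origin and its chord slope over all of $\omega_n$. Hence $\E(N_{j,n}\mid\F_n)=0$. With $\Delta=N_{0,1}$, we get a sum of reversed martingale differences
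\[
N_{0,n}=\sum_{k=0}^{n-1}\theta^k\,\Delta\circ S^{-k}.
\]
The logarithmic bound on $U$ shows that $\Delta$ has moments of all orders. If $\Delta$ vanished almost surely, then for almost every $\omega_0$ the chords over all its descendants would have the same slope, and $\omega_0$ would be flat. This contradicts Step 2. So $\E|\Delta|^2>0$.

\smallskip\noindent\emph{Step 4. The offsets along one line have positive entropy.}
Let $s_n^2=\sum_{k=0}^{n-1}|\theta|^{2k}$. Then $s_n\to\infty$, and $s_{n+1}/s_n$ is bounded. By orthogonality $\E|N_{0,n}|^2=s_n^2\,\E|\Delta|^2$, and by Burkholder's inequality $\E|N_{0,n}|^4\le Cs_n^4$. Let $N$ and $N'$ be copies of $N_{0,n}$ that are conditionally independent given $\F_n$. The Paley--Zygmund and Chebyshev inequalities give constants such that, for all $n$,
\begin{equation}\label{spread}
\operatorname{Prob}\bigl(c_1s_n\le|N-N'|\le C_1s_n\bigr)\ge c_1 .
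\end{equation}
Fix an integer $L$ so large that for each large $i$ there is a $j(i)$ with $2L^i\le c_1s_{j(i)}$ and $C_1s_{j(i)}\le L^{i+1}/4$. Given $n$, at least $c\log s_n-C$ values of $i$ have $j(i)\le n$. Take the corresponding nested square grids in $\C$, of meshes $L^i$ and $L^{i+1}$. Shift them all by an independent random vector $z$ that is uniform modulo the coarsest grid. Let $Z_i$ be the square of mesh $L^i$ containing $N_{0,n}$.

If $(A',B')$ is an independent copy of a discrete pair $(A,B)$, then
\[
\Ent(A\mid B)\ge\operatorname{Prob}(A\ne A',\ B=B'),
\]
because $-\log p\ge1-p$. Given $\F_{j(i)}$, the variable $N_{0,n}$ differs from $N_{0,j(i)}$ by a constant. Two points at a distance between $2L^i$ and $L^{i+1}/4$ lie in different squares of mesh $L^i$, and with probability at least $1/2$ they lie in the same square of mesh $L^{i+1}$. So (\ref{spread}) gives
\[
\Ent(Z_i\mid Z_{i+1},z,\F_n)\ge\Ent(Z_i\mid Z_{i+1},z,\F_{j(i)})\ge c_1/2 .
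\]
Since $N_{0,n}$ is a function of $\omega_0$ and $\omega_n$, summing over $i$ yields $\Ent(\omega_0\mid\F_n)\ge c\log s_n-C$.

Given $\F_n$, any two possible values of $x_0$ differ by an element $y\in\mathcal O$ with $\|y\|\le C\sum_{k<n}|\theta|^k\le Cs_n^2$. By (\ref{liouville}), $\omega_0$ is then determined by $\F_n$ and $\omega^{(q)}$, where $q=\lceil C\log s_n\rceil$. Thus, for arbitrarily large $q$,
\begin{equation}\label{positive}
\Ent(\omega^{(q)}\mid\I)\ge\Ent(\omega^{(q)}\mid\F_n)\ge cq-C .
\end{equation}

\smallskip\noindent\emph{Step 5. A shear.}
The map $S$ preserves $\I$ and shifts the sequences $(e_k)$ and $(f_k)$. By the chain rule and martingale convergence,
\[
\tfrac1q\Ent(\ff_q\mid\ee_q,\I)\longrightarrow\Ent\bigl(f_0\mid(f_k)_{k\ge1},(e_k)_{k\in\Z},\I\bigr).
\]
By (\ref{entropy}) and (\ref{positive}), the limit is positive. Choose two points $p,p'\in\Omega$ that are conditionally independent given $(f_k)_{k\ge1}$, $(e_k)_{k\in\Z}$ and $\I$. Almost surely they are generic for the same $\phi$-ergodic measure $m'$, and $m'(E)=1$. Almost surely, too, the supertiles at the origin exhaust the line. So the two upper tilings are equal, and the two lower tilings are translates. With positive probability $f_0(p)\ne f_0(p')$, and then $p'=\psi_\delta p$ with $\delta\ne0$.

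Since $\psi_\delta$ commutes with $\phi$, the point $p'$ is also generic for $(\psi_\delta)_*m'$. So $m'$ is $\psi_\delta$-invariant, and $E$ contains a full orbit of $\psi_\delta$. Applying $S^{-k}$ replaces $\delta$ by $\lambda^{-k}\delta$. By compactness $E$ contains an orbit of the flow $\psi$. It is also $\phi$-invariant, and both factors of $\Omega$ are minimal. Hence $E=\Omega$, and $O$ contains every overlap.
\end{proof}

The following test is a quick way to rule out the finite case.

\begin{lem}\label{test}
Suppose that $|\theta|>1$ and $\ell_a=\ell_b$. If $(a,b,0)$ has finitely many descendants, then $u_a=u'_b$.
\end{lem}

\begin{proof}
If there are finitely many descendants, then $|F_a^k-F_b'^k|\le C|\theta|^k$, which tends to $0$ as $k\to-\infty$. The mean of $F_a^k-F_b'^k$ is $u_a-u'_b$ for every $k$.
\end{proof}

The lemma does not need primitivity, since (\ref{usystem}) has a unique solution whenever $|\theta|>1$.

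\section{Approximants}\label{windows}

An \emph{infinite supertile} of $T\in X_\Sigma$ is the union of all supertiles containing a given tile, together with their hierarchy. It is the plane, a half-plane or a quadrant. Four quadrants cannot be arranged in a pinwheel without a gap or an overlap. So if $T$ has more than one infinite supertile, their boundaries consist of a full line and at most one perpendicular ray on each side of it. If there are two rays with the same endpoint, we call $T$ a \emph{cross}.

Suppose that some tiles subdivide their bottom edges by a primitive substitution $\sigma$, and others subdivide their top edges by a primitive substitution $\sigma'$. A point of $X_\sigma$ then determines a tiling of the upper half-plane, and a point of $X_{\sigma'}$ determines a tiling of the lower half-plane. If the overlaps occurring in supertiles are dense, then \emph{every such pair of half-planes forms a point of $X_\Sigma$}. This is clear when neither half has a vertex of infinite order, since each bounded region then lies in the two supertiles of a single overlap. Such pairs are dense, and $X_\Sigma$ is closed.

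A \emph{window} $W$ is an open rectangle or an open horizontal strip (in dimension one, an open interval). A supertile is \emph{visible} if it meets $W$. Let $Y_n(W)$ be the quotient of $X_\Sigma$ that identifies tilings with the same visible $n$-supertiles, and let $Y(W)=\varprojlim Y_n(W)$. Since $W$ is open, these equivalence relations are closed, and the quotients are compact metrizable spaces. A point of $Y(W)$ is a collection of visible infinite supertiles. The space $X_\Sigma$ is the inverse limit of the spaces $Y(W)$ as $W$ grows.

We need to know that enlarging the window does not change the cohomology. Let $W'$ be obtained from $W$ by raising its top edge from height $r$ to height $r'$, and let $\pi:Y(W')\to Y(W)$ be the projection. Let $Z'\subset Y(W')$ consist of the classes of tilings in which a boundary of infinite supertiles runs across the full width of $W$ at a height $y\in[r,r')$. Put $Z=\pi(Z')$.

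\begin{lem}\label{enlarge}
Let $V'\subset Y(W')$ be closed, and let $V=\pi(V')$. Suppose that
\begin{enumerate}
\item[(a)] each point outside $V'\cup Z'$ is the only point in its $\pi$-fiber;
\item[(b)] $Z'\cap V'$ and $Z\cap V$ are preserved by the vertical translations that keep $y$ in $[r,r')$;
\item[(c)] $\pi:V'\to V$ induces an isomorphism in cohomology.
\end{enumerate}
Then $\pi:Y(W')\to Y(W)$ induces an isomorphism in cohomology.
\end{lem}

\begin{proof}
Define $Z_1'$ like $Z'$, but with $y=r'$. Filter $Y(W')$ by the closed sets
\[
V'\ \subset\ V'\cup Z_1'\ \subset\ V'\cup Z_1'\cup Z'\ \subset\ Y(W'),
\]
and filter $Y(W)$ by their images. The cohomology of a compact pair is the compactly supported cohomology of the difference. By (a), $\pi$ is a homeomorphism on the first and last differences. The middle differences are $Z'\setminus V'$ and $Z\setminus V$. An infinite supertile has at most one horizontal side, so translations that keep $y$ in $[r,r')$ do not change which supertiles are visible. By (b), each middle difference is therefore the product of a locally compact space with $[r,r')$, and has no compactly supported cohomology. Now apply (c) and the five lemma.
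\end{proof}

In dimension one, and for strips in a tiling made of rows, the lemma applies with $V'$ empty. In these cases $Y(W)$ has the same cohomology as the tiling space.

Fix $W$, and let $\partial Y_n\subset Y_n$ be the set of classes for which $\overline W$ does not lie in the interior of one $n$-supertile (for a strip, of one row of $n$-supertiles). The inverse limit $\partial Y$ consists of the classes in which $\overline W$ meets a boundary of infinite order (for a strip, a horizontal one). If $W$ is a rectangle and $n$ is large, then $Y_n\setminus\partial Y_n$ consists of one open $2$-cell for each prototile. So $H^*(Y,\partial Y)$ is concentrated in degree $2$, and
\begin{equation}\label{relative}
H^2(Y,\partial Y)=\varinjlim(\Z^N,M^T),
\end{equation}
where $N$ is the number of prototiles.

In dimension one, $\partial Y$ is a finite \emph{junction graph} $\mathcal G$. It has a vertex for each half-infinite supertile, and an edge for each legal way of joining two of them. The sequence of the pair is then the Barge--Diamond sequence \cite{BD}
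\begin{equation}\label{BDseq}
0\to\tilde H^0(\mathcal G)\to\varinjlim(\Z^N,M^T)\to H^1(X_\sigma)\to H^1(\mathcal G)\to0 .
\end{equation}

\section{Tilings made of rows}\label{rows}

We begin with an example. Let $\lambda=(1+\sqrt{13})/2$ and $\theta=1-\lambda$. Give $a$ and $b$ widths $\lambda$ and $1$, and let
\[
\sigma_1:\ a\to abbb,\ b\to a,\qquad\qquad \sigma_2:\ a\to babb,\ b\to a .
\]
Let $\Sigma$ replace each tile $t$ by the row $\sigma_1(t)$ with the row $\sigma_2(t)$ on top of it. This substitution is recognizable, since the rows made by $\sigma_1$ are those in which every run of $b$'s has length three, and they can be decoded uniquely. The patch $\Sigma(b)$ is one $a$ directly above another. The systems (\ref{usystem}) for $\sigma_1$ and $\sigma_2$ differ only in the constant term of the equation for $a$, by $(\lambda-\theta)/\lambda^2$, and so their solutions differ at $a$. By Lemma \ref{test} and Theorem \ref{dichotomy}, there is a regular fault line.

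All four two-letter words are legal for both substitutions. The junction graph of $\sigma_1$ is a tree and that of $\sigma_2$ is a $4$-cycle. By (\ref{BDseq}),
\[
H^1(X_{\sigma_1})=\Lambda,\qquad H^1(X_{\sigma_2})=\Lambda\oplus\Z,\qquad\hbox{where }\Lambda=\Z[1/\lambda].
\]
So the two sides of the fault line are not even homeomorphic, and the theorems of \cite{FS} do not apply.

For the general case, let $\rho$ be a primitive vertical substitution, and write $\rho(\beta)=\beta_1\beta_2\cdots$. For each $\beta$ and each position $k$ in $\rho(\beta)$, let $\sigma_{\beta,k}$ be a horizontal substitution. These are to share an alphabet, a stretching factor and a set of tile lengths, and all their compositions are to be primitive. The prototiles are the pairs $(a,\beta)$. The $k$th row of $\Sigma(a,\beta)$ is the word $\sigma_{\beta,k}(a)$, labeled by $\beta_k$. We call $\Sigma$ a \emph{row substitution}, and put $\nu=H^1(X_\rho)$.

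A \emph{boundary} is a legal word $v=\beta\gamma$ of $\rho$ that is periodic under the map sending $\beta\gamma$ to the last letter of $\rho(\beta)$ followed by the first letter of $\rho(\gamma)$. After collaring $\rho$, we may assume that distinct boundaries have distinct first letters and distinct second letters. After taking a power, we may assume that this map sends every legal two-letter word to a fixed one. Let $\sigma_v^-$ be the substitution in the top row of $\beta$, and $\sigma_v^+$ the substitution in the bottom row of $\gamma$. Let $X_v^\pm$ be their tiling spaces, and put $\mu_v^\pm=H^1(X_v^\pm)$. Our hypothesis is the following.
\begin{itemize}
\item[(L)] For each boundary $v=\beta\gamma$, the two-letter words occurring in rows of type $\beta$ are eventually legal for $\sigma_v^-$, and those occurring in rows of type $\gamma$ are eventually legal for $\sigma_v^+$.
\end{itemize}
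This holds if all the $\sigma_{\beta,k}$ have the same language, as in \cite{FS}. It also holds if, for each $\sigma_v^\pm$, either all two-letter words are legal or all substituted letters begin with the same letter.

Let $E_v$ be the set of tilings with a boundary of infinite order and type $v$ along the $x$-axis. By (L), $E_v\subset X_v^-\times X_v^+$, and by minimality it projects onto both factors. Apart from finitely many, the overlaps across boundaries of type $v$ descend under $\sigma_v^\pm$ from finitely many pairs of words of equal length. Theorem \ref{dichotomy} leaves two cases.
\begin{itemize}
\item The overlaps are dense, and $E_v=X_v^-\times X_v^+$. We call $v$ a \emph{fault}.
\item There are finitely many overlaps. We call $v$ \emph{rigid}. Treating the overlaps as tiles exhibits $E_v$ as the inverse limit of a single finite graph, as in \cite{BD}. So $E_v$ has a finite number $c_v$ of components, and $H^k(E_v)=0$ for $k>1$.
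\end{itemize}

In both cases the pullbacks $\mu_v^\pm\to H^1(E_v)$ are injective. Indeed, if a circle-valued function on $X_v^\pm$ lifts to $\R$ after being pulled back to $E_v$, then its winding along orbits is bounded. By the Gottschalk--Hedlund theorem it is null-homotopic. We regard $\mu_v^\pm$ as subgroups of $H^1(E_v)$.

Finally, let $K_\beta$ be the graph with a vertex for each horizontal letter and an edge for each two-letter word occurring in rows of type $\beta$. It is connected, since some row of type $\beta$ contains every letter. As for the mixed substitutions of \cite{GM}, each $\sigma_{\beta,k}$ induces a map $K_\beta\to K_{\beta_k}$. Let $D$ be the direct limit of $\bigoplus_\beta H^1(K_\beta)$ under the map
\[
(\alpha_\beta)_\beta\longmapsto\Bigl(\sum_k\sigma_{\beta,k}^*\,\alpha_{\beta_k}\Bigr)_\beta .
\]

\begin{thm}\label{rowthm}
Let $\Sigma$ be a row substitution that satisfies {\rm(L)} and has at least one fault. Then
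\begin{align*}
H^0(X_\Sigma)&=\Z,\\
H^1(X_\Sigma)&=\nu\oplus\Z^c,\qquad c=\textstyle\sum_{v\ \rm rigid}(c_v-1),\\
H^3(X_\Sigma)&=\textstyle\bigoplus_{v\ \rm fault}\mu_v^-\otimes\mu_v^+,\\
H^k(X_\Sigma)&=0\quad\hbox{for }k>3,
\end{align*}
and there is an exact sequence
\[
0\to\bigoplus_{v\ \rm rigid}\mu_v^-\cap\mu_v^+\to D\to H^2(X_\Sigma)\to\bigoplus_{v\ \rm rigid}\frac{H^1(E_v)}{\mu_v^-+\mu_v^+}\to0 .
\]
In particular, if every boundary is a fault, then $H^1(X_\Sigma)=\nu$ and $H^2(X_\Sigma)=D$.
\end{thm}

\begin{proof}
Take $W$ to be a strip. Let $R_\beta$ be the space of rows of type $\beta$ that occur in $X_\Sigma$. For large $n$, the space $Y_n$ is obtained from $\partial Y_n$ by attaching one cylinder $R_\beta\times[0,1]$ for each $\beta$. So $H^{k+1}(Y,\partial Y)$ is the direct limit of $\bigoplus_\beta H^k(R_\beta)$ under the sum of the pullbacks.

The space $R_\beta$ of rows of $n$-supertiles is itself the inverse limit of its quotients by 1-dimensional windows. For a fixed window and large $n$, that quotient is a graph homotopy equivalent to $K_\beta$, and enlarging the window by a fixed amount is a homotopy equivalence. Interchanging the two direct limits, we may replace $R_\beta$ by $K_\beta$. Thus $H^1(Y,\partial Y)$ is the direct limit of the transposed matrix of $\rho$, $H^2(Y,\partial Y)=D$, and the other relative groups vanish.

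The space $\partial Y$ has one component $J_v$ for each boundary $v$. It is the product of $E_v$ with an interval of heights, with the two ends collapsed onto $X_v^-$ and $X_v^+$. We apply Mayer--Vietoris. If $v$ is a fault, then $J_v$ is the join of $X_v^-$ and $X_v^+$, and its reduced cohomology is $\mu_v^-\otimes\mu_v^+$ in degree $3$. If $v$ is rigid, we get
\[
0\to\Z^{c_v-1}\to H^1(J_v)\to\mu_v^-\cap\mu_v^+\to0,\qquad H^2(J_v)=\frac{H^1(E_v)}{\mu_v^-+\mu_v^+},
\]
and nothing in higher degrees.

Now consider the sequence of the pair $(Y,\partial Y)$. Its first terms are the same as those for $X_\rho$. So $H^0(X_\Sigma)=\Z$, and
\[
0\to\nu\to H^1(X_\Sigma)\to\bigoplus_vH^1(J_v)\overset\delta\to D\to H^2(X_\Sigma)\to\bigoplus_vH^2(J_v)\to0
\]
is exact. For $k\ge3$ we get $H^k(X_\Sigma)=\bigoplus_vH^k(J_v)$. It remains to show that the kernel of $\delta$ is exactly $\Z^c$.

At level $n$, the connecting map factors through restriction to the ends of the attached cylinders. The inverse limit of these ends is the union of the $X_v^\pm$. The classes in $\Z^c$ vanish there, so they lie in the kernel.

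Conversely, let $\alpha\in H^1(X_\Sigma)$, and consider the projection $X_\Sigma\to X_\rho$. The set of points of $X_\rho$ on whose fiber $\alpha$ vanishes is open, by the continuity of \v Cech cohomology, and it is translation invariant. It is not empty: if $v$ is a fault, then $E_v$ is a fiber, and it maps to $Y$ through $J_v$, which has $H^1(J_v)=0$. By minimality $\alpha$ vanishes on every fiber, and in particular on $E_v$ for each rigid $v$. So its image in each $\mu_v^-\cap\mu_v^+$ is zero.
\end{proof}

Suppose that all the $\sigma_{\beta,k}$ have the same language and induce the same map on cohomology, and that there are $n$ boundaries, all of them faults. Then $D$ is the tensor product of $\mu$ with the direct limit of the transposed matrix of $\rho$. By (\ref{BDseq}), the latter is an extension of $\nu$ by $\Z^{n-1}$. This recovers Theorem 1 of \cite{FS}, where the extension is written as a direct sum. The rigid boundaries allowed in their Theorem 2 are those for which both projections $E_v\to X_v^\pm$ are bijective.

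We return to the example. Here $\rho$ is $0\to00$, and $H^1(K_0)=\Z^3$. The classes that count $a$'s and $b$'s span a copy of $\Z^2$, on which both $\sigma_i^*$ act as multiplication by $\lambda$ does on $\Z[\lambda]$. On the quotient $\Z$, the map $\sigma_1^*$ is $0$ and $\sigma_2^*$ is $1$. Hence
\[
H^1=\Z[1/2],\qquad H^2=\Lambda[1/2]\oplus\Z,\qquad H^3=\Lambda\otimes(\Lambda\oplus\Z).
\]
Note that $H^2$ is not the tensor product of $\nu$ with the first cohomology of either side of the fault line.

\section{Fault lines in two directions}\label{two}

Now let $\Sigma$ be any rectangular substitution. Let $\sigma_B(t)$ be the word along the bottom of $\Sigma(t)$, and define $\sigma_T$, $\sigma_L$ and $\sigma_R$ from the top, left and right sides. We assume that the following hold for some power of $\Sigma$.
\begin{itemize}
\item[(A)] For each side there are disjoint sets of prototiles, called \emph{components}, on each of which that side's substitution is primitive. The word along that side of any $\Sigma(t)$ is legal for one of the components. We say that $t$ \emph{belongs} to this component.
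\item[(B)] If two tiles of a supertile stand on a third to form a T-junction, then the word they spell is eventually legal for $\sigma_B$. The same holds for the other three orientations.
\item[(C)] Say that a bottom component $i$ \emph{faces} a top component $j$ if, in some supertile, a tile belonging to $i$ rests on a tile belonging to $j$. Define this likewise for left and right. Then every facing pair has infinitely many overlaps.
\end{itemize}
It is enough to check (B) inside the patches $\Sigma(t)$. Every other T-junction descends from one of these, or from two adjacent letters in the word along a side.

Let $X_i$ be the tiling space of the component $i$, and put $\mu_i=H^1(X_i)$. A \emph{horizontal fault pair} is a tiling made of an upper half-plane from $X_i$ and a lower half-plane from $X_j$, where $i$ faces $j$. Vertical fault pairs are defined similarly.

Every fault pair lies in $X_\Sigma$. To see this, cut the maximal horizontal segments inside each $\Sigma(t)$ at the points where four tiles meet. Each piece has two words of equal length along it, and by (B) the letters of each word belong to one component. All horizontal contacts in supertiles descend from these finitely many pieces. By (C) and Theorem \ref{dichotomy}, the overlaps of each facing pair are dense.

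Conversely, suppose that $T\in X_\Sigma$ has a full boundary line and is not a cross. A ray ending on that line forms a T-junction at all high levels, so by (B) the word at its foot is legal at every level. Any other two neighbors along the line lie in a common supertile. So $T$ is a fault pair.

A quadrant is determined by its corner tile, which is periodic under the map sending $t$ to that corner of $\Sigma(t)$. So there are finitely many crosses up to translation, and they are easy to list. The four $n$-supertiles of a cross are a limit of patches of supertiles. If the four tiles are misaligned in those patches, they form two T-junctions, and the cross is a fault pair by (B). If they are aligned, their meeting point originates either on the side of a supertile, which again gives a fault pair, or inside some $\Sigma(t)$. Thus \emph{every cross is a fault pair or descends from a point where four tiles meet inside some $\Sigma(t)$}.

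Fix a rectangular window $W$. We define three closed subsets of $Y=Y(W)$.

Let $Q$ consist of the classes of crosses with center in $\overline W$. When the center is on an edge of $\overline W$ only two quadrants are visible, and when it is at a corner only one is. So $Q$ is a finite square complex. It has a face for each cross, an edge for each pair of adjacent quadrants in a cross, and a vertex for each quadrant. Let $Q_h$ (resp.\ $Q_v$) be the union of the closed faces whose crosses are horizontal (resp.\ vertical) fault pairs.

Let $J_h$ (resp.\ $J_v$) consist of the classes of horizontal (resp.\ vertical) fault pairs whose line meets $\overline W$. Let $Y_i$ be the quotient of $X_i$ by the corresponding 1-dimensional window, so that $H^1(Y_i)=\mu_i$. A point of $J_h$ is given by the height of the line and points of $Y_i$ and $Y_j$, one of which is forgotten when the line is on an edge of $\overline W$. So $J_h$ is a union of joins $Y_i*Y_j$, glued along their ends. Let $\Gamma_h$ be the graph whose vertices are the top and bottom components and whose edges are the facing pairs. Let $d_i$ be the degree of $i$. Mayer--Vietoris gives $H^k(J_h)=H^k(\Gamma_h)$ for $k\le1$, and
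\begin{equation}\label{Jcoh}
H^2(J_h)=\bigoplus_i\mu_i^{\,d_i-1},\qquad H^3(J_h)=\bigoplus_{i\ {\rm faces}\ j}\mu_i\otimes\mu_j .
\end{equation}
The same formulas hold for $J_v$.

\begin{thm}\label{twothm}
Suppose that $\Sigma$ satisfies {\rm(A)--(C)}, and let $D=\varinjlim(\Z^N,M^T)$. Let $G^k=H^k(Q\cup J_h\cup J_v)$. These groups fit into the exact sequence
\[
\cdots\to G^k\to H^k(Q)\oplus H^k(J_h)\oplus H^k(J_v)\to H^k(Q_h)\oplus H^k(Q_v)\to G^{k+1}\to\cdots .
\]
We have $H^0(X_\Sigma)=\Z$, $H^3(X_\Sigma)=G^3$, $H^k(X_\Sigma)=0$ for $k>3$, and an exact sequence
\[
0\to H^1(X_\Sigma)\to G^1\to D\to H^2(X_\Sigma)\to G^2\to0 .
\]
In particular, $H^1(X_\Sigma)$ is free of finite rank. The group $H^3(X_\Sigma)$ maps onto the sum of $\mu_i\otimes\mu_j$ over all horizontal and vertical facing pairs, with finitely generated kernel.
\end{thm}

\begin{proof}
We first show that $\partial Y=Q\cup J_h\cup J_v$. Suppose that $\overline W$ meets a boundary of infinite order in $T$. If it meets the line of a fault pair, or contains the center of a cross, there is nothing to prove. Otherwise it meets a single ray, away from its endpoint. The two quadrants along this ray belong to facing components. Each of them extends to a half-plane from its component, and this gives a fault pair with the same visible supertiles as $T$.

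Next we show that $J_h\cap Q=Q_h$ and $J_h\cap J_v\subset Q$. At a point of either intersection, all visible supertiles are quadrants with a common corner in $\overline W$. Represent the point by a horizontal fault pair. A visible half of this pair has its ray at that corner. An invisible half can be replaced by one from the same component that does. The result is a cross that is also a horizontal fault pair, so the point lies in $Q_h$. Similarly $J_v\cap Q=Q_v$. Thus $\partial Y$ is obtained by gluing $J_h$ and $J_v$ to $Q$ along $Q_h$ and $Q_v$. This gives the first exact sequence.

To see that $Y$ has the cohomology of $X_\Sigma$, we enlarge the window one side at a time. By symmetry it is enough to raise the top. We apply Lemma \ref{enlarge} with $V'$ equal to the set $J_v$ for the window $W'$. Condition (c) follows from the 1-dimensional case of the lemma and the description of $J_v$ as a union of joins. Condition (b) holds because vertical translates of vertical fault pairs are vertical fault pairs.

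For (a), consider the supertiles of $T$ that are visible in $W$. If none has a top edge at a height in $[r,r')$, then they cover $W'$, and the fiber is a single point. So suppose that one of them has its top edge at a height $y\in[r,r')$. If it spans the width of $W$, then the class of $T$ is in $Z'$. If not, it is a quadrant whose corner lies over $W$, and a full boundary line passes through that corner. If this line can be taken to be horizontal, the class is again in $Z'$. Otherwise $T$ is not a cross, so it is a vertical fault pair, and its class is in $V'$. This proves (a).

The remaining statements follow from (\ref{relative}), (\ref{Jcoh}) and the sequence of the pair $(Y,\partial Y)$. Here we use that $X_\Sigma$ is connected, since primitivity gives it a dense orbit, and that $Q$ is a finite complex of dimension two.
\end{proof}

The answer is especially simple when each side has one component and each corner has one periodic tile. Then (B) is automatic, and $Q=Q_h=Q_v$ is a single square. Hence
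\[
H^1=0,\qquad H^2=\varinjlim(\Z^N,M^T),\qquad H^3=(\mu_B\otimes\mu_T)\oplus(\mu_L\otimes\mu_R).
\]

\section{The Frank--Robinson tiling}\label{example}

The standard example with fault lines in two directions comes from \cite{FR}. Let $\lambda$, $\theta$ and $\Lambda$ be as in Section \ref{rows}. The tiles $a$, $b$, $c$, $d$ have dimensions (width by height) $\lambda\times\lambda$, $\lambda\times1$, $1\times\lambda$ and $1\times1$. The patch $\Sigma(d)$ is $a$, the patch $\Sigma(b)$ is the row $accc$, and $\Sigma(c)$ is the column $abbb$ read upwards. The tiles of $\Sigma(a)$ have their lower left corners at the following points:
\begin{align*}
a:&\quad(2,2);\\
b:&\quad(2,0),\ (2,1),\ (0,\lambda+2);\\
c:&\quad(0,2),\ (1,2),\ (\lambda+2,0);\\
d:&\quad(0,0),\ (1,0),\ (0,1),\ (1,1),\ (\lambda,\lambda+2),\ (\lambda+1,\lambda+2),\\
&\quad(\lambda+2,\lambda),\ (\lambda+2,\lambda+1),\ (\lambda+2,\lambda+2).
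\end{align*}
The rule is symmetric under reflection in the diagonal, which interchanges $b$ and $c$.

This substitution is recognizable. Suppose that the patch $\Sigma(a)$ occurs in a subdivided tiling. The neighbors of its central $a$ show that this $a$ does not come from $\Sigma(b)$ or $\Sigma(c)$. If it came from $\Sigma(d)$, the lowest of the three $d$'s on the right would lie on the left side of a supertile $\Sigma(a)$. It would then have a $c$ one or two places above it, which it does not. So every occurrence of the patch is a supertile. Each remaining $c$ goes with the nearest $a$ to its left, and each remaining $b$ with the nearest $a$ below it.

\begin{thm}\label{FRthm}
The Frank--Robinson tiling space has
\[
H^0=\Z,\qquad H^1=0,\qquad H^3=\bigl((\Lambda\oplus\Z^2)\otimes\Lambda\bigr)^4,
\]
and $H^k=0$ for $k>3$. The group $H^2$ has a filtration with successive quotients
\[
\Lambda\otimes\Lambda,\qquad\Z^2,\qquad\Lambda^2\oplus\Z^3 .
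\]
Thus $H^2$ and $H^3$ are torsion-free, of ranks $13$ and $32$.
\end{thm}

\begin{proof}
The bottom and top substitutions are
\begin{align*}
\sigma_B:&\quad a\to ddbc,\quad b\to accc,\quad c\to a,\quad d\to a,\\
\sigma_T:&\quad a\to bddd,\quad b\to accc,\quad c\to b,\quad d\to a .
\end{align*}
The first is primitive. The square of the second has two components, the tall tiles $\{a,c\}$ and the short tiles $\{b,d\}$. On each of these it is a copy of $\sigma_1^2$, so both have first cohomology $\Lambda$. Thus (A) holds for $\Sigma^2$.

The periodic last letters of $\sigma_B$ are $a$ and $c$, and the periodic first letters are $a$ and $d$. The words $aa$, $ad$, $ca$ and $cd$ are all legal. So every two-letter word is eventually legal for $\sigma_B$, and the junction graph $\mathcal G$ is a $4$-cycle. The only T-junctions inside the $\Sigma(t)$ that involve $\sigma_T$ spell $cc$ and $ca$, which are legal. By symmetry, (B) holds.

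For (C), let $u$ and $u'$ solve (\ref{usystem}) for $\sigma_B$ and $\sigma_T$. Then $u'$ depends only on the width of a tile. It follows that $u-u'$ satisfies the homogeneous equations of $\sigma_B$ at $b$, $c$ and $d$, while its equation at $a$ has the nonzero constant term $2(\lambda-\theta)/\lambda^2$. If $u_a=u'_a$, the first three equations give $u=u'$, contradicting the fourth. Two stacked $d$'s in $\Sigma(a)$ become two aligned $a$'s, so Lemma \ref{test} gives infinitely many overlaps. Since $\Sigma$ interchanges the two top components, this applies to both facing pairs.

Next we find $\mu_B$. Among the functions on the four letters, those that depend only on width form an invariant subgroup with direct limit $\Lambda$. The quotient has eigenvalues $-1$ and $0$, and direct limit $\Z$. So (\ref{BDseq}) reads
\[
0\to\Lambda\oplus\Z\to\mu_B\to H^1(\mathcal G)=\Z\to0,
\]
and $\mu_B=\Lambda\oplus\Z^2$. By (\ref{Jcoh}),
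\[
H^1(J_h)=0,\qquad H^2(J_h)=\mu_B,\qquad H^3(J_h)=(\mu_B\otimes\Lambda)^2 .
\]
The same holds for $J_v$, with $\mu_L\cong\mu_B$.

Write a cross as $\left(\begin{smallmatrix}p&q\\ s&t\end{smallmatrix}\right)$. The periodic corner tiles are $p\in\{a,c\}$, $q\in\{a,d\}$, $t\in\{a,b\}$, and any $s$. The words $pq$ and $tq$ are always legal. The word $st$ is legal exactly when $s$ and $t$ have the same height, and $sp$ is legal exactly when $s$ and $p$ have the same width. So in $J_h\cap J_v=Q_h\cap Q_v$ the letter $s$ determines, and is determined by, the pair $(p,t)$. Regard each path from $p$ through $s$ to $t$ as a single edge. Then $Q_h\cap Q_v$ has one triangle for each triple $(p,q,t)$. It is an octahedron, and so a $2$-sphere.

Collapsing the tall and short ends of $J_h$ to points maps $J_h$ to the suspension of $Y_B$, and induces an isomorphism on $H^2$. It carries the sphere onto the suspension of $\mathcal G$ with degree one. So the restriction $H^2(J_h)\to H^2(S^2)$ is the surjection $\mu_B\to H^1(\mathcal G)$. By Mayer--Vietoris, the space $J=J_h\cup J_v$ has
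\begin{gather*}
H^1(J)=0,\qquad H^2(J)=\ker(\mu_B\oplus\mu_L\to\Z)=\Lambda^2\oplus\Z^3,\\
H^3(J)=(\mu_B\otimes\Lambda)^4 .
\end{gather*}

Four tiles meet at five points inside $\Sigma(a)$. At four of them the lower word is $dd$ or $db$, which is legal, so these lead to fault pairs. The fifth is $(\lambda+2,\lambda+2)$. It leads to the cycle
\[
\begin{pmatrix}a&a\\ d&a\end{pmatrix}\longleftrightarrow\begin{pmatrix}c&d\\ a&b\end{pmatrix}.
\]
Neither of these two crosses is a fault pair, but all their edges lie in $J$. So $Q\cup J$ is obtained from $J$ by attaching two $2$-cells. Hence $G^1=0$, $G^3=H^3(J)$, and there is an exact sequence $0\to\Z^2\to G^2\to H^2(J)\to0$. Finally, $M$ is the tensor square of the matrix of $\sigma_1$, so $D=\Lambda\otimes\Lambda$. Now apply Theorem \ref{twothm}.
\end{proof}

Frank and Sadun asked whether fault lines in both directions force $H^1$ to vanish. They do not, as the following variant shows. It falls outside hypothesis (A).

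Replace $\Sigma$ by a power so high that each $\Sigma(t)$ contains, away from its boundary, every prototile and a pair of aligned $a$'s in each direction. Give each tile a nonempty set of marked sides. A tile of $\Sigma(t)$ is marked on those sides that lie in marked sides of $t$. If there are none, we call it \emph{fresh} and mark all four sides. The descendants of fully marked tiles form a primitive substitution. Its regular fault lines survive, since along the boundary between two fully marked supertiles, away from their corners, the markings on each side are determined by the hierarchy on that side.

Within a supertile, let $h$ count the fresh tiles among a given tile and its ancestors. Give a side of that tile the value $h$ if it is marked and $h+1$ if it is not. Subdivision preserves the value along each side of $t$, and gives all interior sides the value $h(t)+1$. By induction, sides that touch have equal values. So the differences of $h$ between neighboring tiles can be read from the markings. The average of $h$ over the unit disk, taken modulo $1$, is therefore a continuous circle-valued function on the tiling space. Since $h$ varies by $n$ on an $n$-supertile, this function does not lift to $\R$. Hence $H^1\neq0$.

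\section{Open problems}\label{open}

\begin{enumerate}
\item What happens without hypotheses (L) and (B)? A T-junction that never becomes legal moves along the opposite side of its boundary by a single orbit of a generalized $\beta$-transformation \cite{FR}. We expect the cohomology to depend on the closure of that orbit, and Theorem \ref{dichotomy} says nothing about single orbits.
\item Theorem \ref{dichotomy} assumes primitivity. The side substitutions of a primitive $\Sigma$ may have transient letters that reproduce themselves. What sets of offsets can occur between such letters, and what do they contribute to the cohomology?
\item We have not solved the extension problems in Theorem \ref{FRthm}. Is $H^2$ the direct sum of the three quotients?
\item Theorem \ref{dichotomy} does not use the shapes of the tiles, but Section \ref{windows} does. Can the computation be extended to polygonal tiles, and in particular to the generalized pinwheel discussed in \cite{FS}?
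\end{enumerate}

\end{document}
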